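\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate,booktabs}
\usepackage[centering,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\F{\mathbb{F}}
\newcommand\K{\mathbb{K}}
\newcommand\Z{\mathbb{Z}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Nm}{Nm}

\title{On Betti numbers of flag complexes without induced $4$-cycles:\\ beyond projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how large the homology of the clique complex of an $n$-vertex graph with no induced $4$-cycle can be. The standard examples come from finite projective planes and have total Betti number of order $n^{3/2}$.

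We show that projective planes are optimal in degree one, but not in general: there are two-dimensional examples whose second Betti number, over any field, is at least $n^{21/13-o(1)}$. In particular, a $K_4$-free graph with no induced $4$-cycle can have $n^{21/13-o(1)}$ triangles, although it has only $O(n^{3/2})$ edges.

The construction couples a Cayley graph of a twisted Heisenberg group with a set of integers free of three-term progressions.
\end{abstract}

\section{Introduction}

Finite projective planes give the densest graphs without a $4$-cycle, and they keep this role in several problems where only \emph{induced} $4$-cycles are forbidden. A graph with no induced $4$-cycle and bounded clique number has $O(n^{3/2})$ edges~\cite{GHS,LTTZ}. A graph with neither an induced $4$-cycle nor an induced $K_4$ minus an edge has $O(n^{3/2})$ maximal cliques~\cite{EHSS}. Incidence graphs of planes attain both bounds.

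The same graphs matter in geometry and algebra. Their clique complexes are the nerves of the hyperbolic right-angled Coxeter groups, and they are the complexes whose Stanley--Reisner ideals are quadratic with linear syzygies; see~\cite{CKV} for both facts. Januszkiewicz and \'Swi\k{a}tkowski~\cite{JS} showed that such complexes can have homology in arbitrarily high dimension.

Adiprasito, Nevo and Tancer~\cite{ANT} asked how much homology there can be. Fix a field $\K$, let $\cl(G)$ be the clique complex of a graph $G$, and put
\[
\beta_i(G)=\dim_\K\widetilde H_i(\cl(G);\K),\qquad \beta(G)=\sum_{i\ge -1}\beta_i(G).
\]
For a graph $H$, let $b_H(n)$ be the maximum of $\beta(G)$ over all graphs $G$ with at most $n$ vertices and no induced copy of $H$. They found the possible exponential growth rates of $b_H(n)$. For the $4$-cycle $C_4$ they proved \cite[Theorem~1.4]{ANT}
\[
c\,n^{3/2}<b_{C_4}(n)<n^{C\log n}.
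\]
The lower bound comes once more from a projective plane, and all of its homology is in degree one. It does not use the freedom to have $4$-cycles with chords.

\begin{question}\label{q:main}
Can higher homology make $b_{C_4}(n)$ grow faster than $n^{3/2}$?
\end{question}

Our main result says that it can, by a power of $n$, and already in dimension two.

\begin{theorem}\label{t:main}
There is a constant $C$ such that for every large $n$ there is a tripartite graph $G$ with at most $n$ vertices and no induced $4$-cycle which satisfies, over every field,
\[
\beta_2(G)\ \ge\ n^{21/13}\,e^{-C\sqrt{\log n}}.
\]
In particular, $b_{C_4}(n)\ge n^{21/13-o(1)}$.
\end{theorem}

The next proposition shows that the gain has to come from degree at least two, and it limits what dimension two can give. Part (ii) is essentially a special case of a theorem of Fox, Roughgarden, Seshadhri, Wei and Wein~\cite{FRSWW}.

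\begin{proposition}\label{p:upper}
Let $G$ be a graph with $n$ vertices and no induced $4$-cycle.
\begin{enumerate}[(i)]
\item $\beta_1(G)\le n^{3/2}$.
\item If $\cl(G)$ has dimension at most two, then $\beta(G)=O(n^{7/4})$.
\end{enumerate}
\end{proposition}

Table~\ref{tab} collects these bounds.

\begin{table}[htb]
\centering\small
\begin{tabular}{llll}
\toprule
 & lower bound in \cite{ANT} & lower bound here & upper bound\\
\midrule
$\beta_1$ & $\Omega(n^{3/2})$ & -- & $n^{3/2}$\\
$\beta$, dimension at most two & $\Omega(n^{3/2})$ & $n^{21/13-o(1)}$ & $O(n^{7/4})$\\
$\beta$, any dimension & $\Omega(n^{3/2})$ & $n^{21/13-o(1)}$ & $n^{O(\log n)}$ \cite{ANT}\\
\bottomrule
\end{tabular}
\caption{Extremal Betti numbers for graphs with no induced $4$-cycle. Here $21/13\approx1.615$.}
\label{tab}
\end{table}

In \cite[Question~1.6]{ANT} it is asked whether $b_H(n)<n^{f(k,l)}$ when $H$ is complete multipartite with $k\ge2$ parts of size $2$ and $l$ parts of size $1$. Theorem~\ref{t:main} bounds any such exponent from below.

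\begin{corollary}\label{c:oct}
If $H=K_{2,\dots,2,1,\dots,1}$ has $k\ge 2$ parts of size $2$, then $b_H(n)\ge n^{21(k-1)/13-o(1)}$.
\end{corollary}

The construction also has consequences with no topology in them. A graph with no induced $4$-cycle has $O(n^2)$ maximal cliques~\cite{Farber}, and Loh, Tait, Timmons and Zhou~\cite{LTTZ} asked for the growth of clique counts in $K_r$-free graphs with no induced $K_{s,t}$. A graph is \emph{$c$-closed} if any two non-adjacent vertices have fewer than $c$ common neighbors. It is asked in~\cite{FRSWW} where, between $3/2$ and $2-2^{1-c}$, the exponent for the number of maximal cliques of $c$-closed graphs lies.

\begin{corollary}\label{c:cliques}
\leavevmode
\begin{enumerate}[(i)]
\item There are $K_4$-free graphs with $n$ vertices and no induced $4$-cycle that have $n^{21/13-o(1)}$ triangles, and hence at least as many maximal cliques.
\item There are $3$-closed graphs with $n$ vertices and $\Omega(n^{5/3})$ maximal cliques.
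\end{enumerate}
\end{corollary}

The closest earlier work concerns a problem of Fischer and Matou\v{s}ek~\cite{FM}, who asked how many triangles a tripartite graph can have if there is no $4$-cycle between any two parts. Coulter, Matthews and Timmons~\cite{CMT} obtained $\Omega(n^{5/3})$ triangles from planar polynomials; see also the recent work of Fang and Xu~\cite{FX}. That problem puts no restriction on $4$-cycles that meet all three parts, and these are the difficulty here. They cannot be destroyed by deleting edges freely, because deleting an edge that lies in two triangles creates a new induced $4$-cycle.

We proceed in two steps. First we take a Cayley graph with parameters like those in~\cite{CMT}. It is built from products of linear skew polynomials, the mechanism behind the lattices of Cartwright and Steger~\cite{CS} and the Ramanujan complexes of~\cite{LSV}. Every edge carries a norm, and in every induced $4$-cycle opposite edges have equal norms. Second, we attach an integer height to each vertex in such a way that a surviving cycle of this kind would produce a three-term progression of heights. Excluding configurations by progression-free sets is an idea of Ruzsa and Szemer\'edi~\cite{RS}.

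We stress that we do not determine the growth of $b_{C_4}(n)$, even in dimension two, and that we prove no upper bound on $\beta(G)$ in unbounded dimension.

Outline: Section~\ref{s:prelim} recalls standard tools. In Section~\ref{s:group} we find the short relations in the group, and in Section~\ref{s:lower} we prove Theorem~\ref{t:main}. Proposition~\ref{p:upper} is proved in Section~\ref{s:upper} and the two corollaries in Section~\ref{s:cor}. Section~\ref{s:conclude} contains concluding remarks.

\section{Preliminaries}\label{s:prelim}

We write $N(v)$ for the set of neighbors of a vertex $v$, and $G[A]$ for the subgraph induced on $A$. The \emph{join} $G*G'$ is the disjoint union of $G$ and $G'$ together with all edges between them. The next lemma follows from the K\"unneth formula and the Mayer--Vietoris sequence; compare \cite[Lemma~2.1]{Adamaszek}.

\begin{lemma}\label{l:basic}
\leavevmode
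\begin{enumerate}[(a)]
\item $\beta(G*G')=\beta(G)\beta(G')$ for all graphs $G,G'$.
\item $\beta_i(G)\le\beta_i(G-v)+\beta_{i-1}(G[N(v)])$ for every vertex $v$ of $G$.
\end{enumerate}
\end{lemma}

A set $B$ of integers is \emph{progression-free} if $a-d,\,a,\,a+d\in B$ implies $d=0$.

\begin{theorem}[Behrend~\cite{Behrend}]\label{t:behrend}
There is a constant $c$ such that for every $M\ge1$ the set $\{1,\dots,M\}$ has a progression-free subset of size at least $Me^{-c\sqrt{\log M}}$.
\end{theorem}

Throughout, $q$ is a prime power and $\F=\F_{q^3}$. The norm
\[
\Nm(u)=u^{1+q+q^2}
\]
is a homomorphism from $\F^\times$ onto $\F_q^\times$, and each of its fibers has $q^2+q+1$ elements. It satisfies $\Nm(u^q)=\Nm(u)$ and $\Nm(-u)=-\Nm(u)$.

\section{Short relations in a twisted Heisenberg group}\label{s:group}

Let $\Gamma$ be the set $\F\times\F$ with the product
\[
(a,b)(a',b')=(a+a',\ b+b'+a\,a'^{\,q}).
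\]
Since $(a,a')\mapsto a\,a'^{\,q}$ is additive in each variable, this is a group of order $q^6$, with identity $1=(0,0)$. (It is the group of skew polynomials $1+a\tau+b\tau^2$ modulo $\tau^3$, where $\tau a=a^q\tau$.) For $u\in\F^\times$ put $s_u=(u,0)$. Then
\begin{equation}\label{e:products}
s_u^{-1}=(-u,\,u^{q+1}),\qquad s_us_v=(u+v,\,uv^q),\qquad s_us_v^{-1}=(u-v,\,(v-u)v^q).
\end{equation}
In this section all subscripts of $s$ belong to $\F^\times$.

\begin{lemma}\label{l:sidon}
If $s_us_v^{-1}=s_{u'}s_{v'}^{-1}$ and $u\neq v$, then $u=u'$ and $v=v'$.
\end{lemma}

\begin{proof}
By~\eqref{e:products}, the first coordinates give $u-v=u'-v'\ne0$. The second coordinates then give $v^q=v'^{\,q}$. Hence $v=v'$ and $u=u'$.
\end{proof}

The next identity shows that, among the factorizations of a fixed element, the norm of the second factor is an affine function of that factor.

\begin{lemma}\label{l:norm}
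If $s_us_v=(a,b)$, then
\[
\Nm(v)=(a^{q+1}-b)^q\,v-a^qb^{q^2}.
\]
\end{lemma}

\begin{proof}
From $u=a-v$ and $uv^q=b$ we get $v^{q+1}=av^q-b$. Raising this to the powers $q$ and $q^2$ gives
\[
v^{q+q^2}=a^qv^{q^2}-b^q\qquad\text{and}\qquad v^{1+q^2}=a^{q^2}v-b^{q^2}.
\]
Multiply the first equation by $v$ and substitute the second:
\[
\Nm(v)=a^qv^{1+q^2}-b^qv=(a^{q+q^2}-b^q)\,v-a^qb^{q^2}.\qedhere
\]
\end{proof}

We now describe the relations of length three. The equation that appears in the proof belongs to the family studied by Bluher~\cite{Bluher}.

\begin{lemma}\label{l:triangles}
\leavevmode
\begin{enumerate}[(a)]
\item If $s_us_vs_w=1$, then $\Nm(u)=\Nm(v)=\Nm(w)$.
\item For every $w$ there are exactly $q+1$ pairs $(u,v)$ with $s_us_vs_w=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a=-w$. By~\eqref{e:products}, the relation $s_us_vs_w=1$ is equivalent to $s_us_v=(a,a^{q+1})$.

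(a) Lemma~\ref{l:norm} with $b=a^{q+1}$ gives $\Nm(v)=-a^q\,a^{1+q^2}=-\Nm(a)=\Nm(w)$. Applying this to the conjugate relation $s_vs_ws_u=1$ gives $\Nm(w)=\Nm(u)$.

(b) Write $v=at$ and $u=a(1-t)$. The remaining condition $uv^q=a^{q+1}$ reads
\begin{equation}\label{e:bluher}
t^q(1-t)=1,
\end{equation}
and it forces $t\neq0,1$, that is, $u,v\ne0$. The polynomial $X^{q+1}-X^q+1$ has derivative $X^q$, so it has $q+1$ distinct roots in the algebraic closure. A root satisfies $t^q=1/(1-t)$. Therefore
\[
t^{q^2}=\frac1{1-t^q}=\frac{t-1}{t}\qquad\text{and}\qquad t^{q^3}=\frac{t^q-1}{t^q}=t .
\]
So all $q+1$ roots of~\eqref{e:bluher} lie in $\F$.
\end{proof}

The last lemma controls the elements with two factorizations.

\begin{lemma}\label{l:swap}
Suppose that $s_us_v=s_{u'}s_{v'}$ and $u\ne u'$.
\begin{enumerate}[(a)]
\item We have $\Nm(u')=\Nm(v)$ and $\Nm(v')=\Nm(u)$.
\item If moreover $\Nm(v)=\Nm(v')$, then $s_us_vs_w=1$ for some $w\in\F^\times$.
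\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $d=u-u'=v'-v\neq0$. The equation $uv^q=u'v'^{\,q}$ becomes $(u'+d)v^q=u'(v+d)^q$, that is,
\begin{equation}\label{e:d}
d\,v^q=u'd^q.
\end{equation}
Taking norms gives $\Nm(v)=\Nm(u')$. The other equality follows by symmetry.

(b) Let $(a,b)=s_us_v=s_{u'}s_{v'}$. Apply Lemma~\ref{l:norm} to both factorizations and subtract. We get $(a^{q+1}-b)^q(v-v')=0$, so $b=a^{q+1}$. Since $b=uv^q\ne0$, also $a\neq0$. Thus $(a,b)=s_w^{-1}$ for $w=-a$.
\end{proof}

\begin{remark}\label{r:swap}
Case (a) does occur: if $\Nm(u)\ne\Nm(v)$, then $s_us_v$ has a second factorization. Indeed, with $u'=u-d$ and $y=1/d$, equation~\eqref{e:d} reads $uy-v^qy^q=1$. The left side is $\F_q$-linear in $y$, and taking norms shows that its kernel is trivial. So there is a solution. These second factorizations give induced $4$-cycles in the Cayley graph, and the next section is devoted to removing them.
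\end{remark}

\section{The lower bound for $H=C_4$}\label{s:lower}

\subsection{The construction}

Let $M\geq 1$, let $B\subseteq\{1,\dots,M\}$ be progression-free, and let $q\ge4M^2$ be a prime power. Indices $i$ are taken modulo $3$.

For $\alpha=(\alpha_0,\alpha_1,\alpha_2)\in B^3$, the pair $(\alpha_1-\alpha_0,\alpha_2-\alpha_1)$ takes at most $(2M-1)^2\le q-1$ values. We can therefore fix a map $\lambda\colon B^3\to\F_q^\times$ such that
\begin{equation}\label{e:lambda}
\lambda(\alpha)=\lambda(\alpha')\quad\Longleftrightarrow\quad \alpha-\alpha'\in\Z\cdot(1,1,1).
\end{equation}

The graph $G=G(B,q)$ has three parts $V_i=\{i\}\times B\times\Gamma$. For a vertex $x=(i,a,g)$ we write $h(x)=a$ and $g(x)=g$, and we call $h(x)$ the \emph{height} of $x$. There are no edges inside a part. Vertices $x\in V_i$ and $y\in V_{i+1}$ are adjacent if there are $u\in\F^\times$ and $\alpha\in B^3$ with
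\[
g(y)=g(x)s_u,\qquad \Nm(u)=\lambda(\alpha),\qquad \alpha_i=h(x),\qquad \alpha_{i+1}=h(y).
\]
The edge determines $u$, which we call its \emph{step}. By~\eqref{e:lambda} it also determines $\alpha$, which we call its \emph{type}. The type records the heights of the two endpoints, and also a third element of $B$ which is not the height of an endpoint. This third coordinate is what the argument below exploits.

\begin{obs}\label{o:type}
If two edges have a common endpoint and their steps have the same norm, then they have the same type. If, in addition, they join the same two parts and have the same step, then they coincide.
\end{obs}

\begin{proof}
The two types have the same value of $\lambda$, and they agree in the coordinate given by the common endpoint. By~\eqref{e:lambda} they are equal. Under the additional assumption, the other two endpoints have the same part, the same height and the same group element.
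\end{proof}

\subsection{Excluding induced $4$-cycles}

\begin{proposition}\label{p:nosquare}
The graph $G(B,q)$ has no induced $4$-cycle.
\end{proposition}

\begin{proof}
Every $4$-cycle has two vertices in the same part, and these are opposite on the cycle. We distinguish two cases according to the position of the other two vertices.

\medskip
In the first case the cycle lies between two parts. So there are distinct $x,x'\in V_i$ and distinct $y,y'\in V_{i+1}$ such that $xy$, $x'y$, $xy'$, $x'y'$ are edges. Let $u,v,u',v'$ be their steps, in this order. Then
\[
g(x)^{-1}g(x')=s_us_v^{-1}=s_{u'}s_{v'}^{-1}.
\]
Since $x\ne x'$, Observation~\ref{o:type} gives $u\neq v$. Lemma~\ref{l:sidon} then gives $u=u'$, and so $y=y'$ by Observation~\ref{o:type}. Thus this case does not occur.

\medskip
In the second case there are $x\in V_{i-1}$, distinct $y,y'\in V_i$ and $z\in V_{i+1}$ such that $xy$, $yz$, $xy'$, $y'z$ are edges. We show that $zx$ is an edge. Denote the steps and types as follows.
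\[
\begin{array}{l|cccc}
\text{edge} & xy & yz & xy' & y'z\\ \hline
\text{step} & u & v & u' & v'\\
\text{type} & \alpha & \gamma & \alpha' & \gamma'
\end{array}
\]
We have $g(x)^{-1}g(z)=s_us_v=s_{u'}s_{v'}$, and $u\ne u'$ by Observation~\ref{o:type}. Lemma~\ref{l:swap}(a) gives
\[
\lambda(\gamma')=\lambda(\alpha)\qquad\text{and}\qquad\lambda(\gamma)=\lambda(\alpha').
\]
Put $d=h(y')-h(y)$. The $i$th coordinates of the types are $\alpha_i=\gamma_i=h(y)$ and $\alpha'_i=\gamma'_i=h(y')$. So~\eqref{e:lambda} yields
\begin{equation}\label{e:shift}
\gamma'=\alpha+d\,(1,1,1)\qquad\text{and}\qquad\gamma=\alpha'-d\,(1,1,1).
\end{equation}
Now look at the coordinate $i-1$. Since $\alpha_{i-1}=\alpha'_{i-1}=h(x)$, the three numbers
\[
\gamma_{i-1}=h(x)-d,\qquad h(x),\qquad \gamma'_{i-1}=h(x)+d
\]
all belong to $B$. As $B$ is progression-free, $d=0$.

By~\eqref{e:shift} we now have $\gamma'=\alpha$ and $\gamma=\alpha'$. The triple $\alpha=\gamma'$ has coordinates $h(x),h(y),h(z)$ in positions $i-1,i,i+1$, and so does the triple $\alpha'=\gamma$. Hence all four types equal $\alpha$, and all four steps have norm $\lambda(\alpha)$.

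By Lemma~\ref{l:swap}(b) there is $w$ with $s_us_vs_w=1$, and $\Nm(w)=\lambda(\alpha)$ by Lemma~\ref{l:triangles}(a). Then $g(x)=g(z)s_w$, while $\alpha_{i+1}=h(z)$ and $\alpha_{i+2}=\alpha_{i-1}=h(x)$. Therefore $zx$ is an edge, with step $w$ and type $\alpha$, and the cycle is not induced.
\end{proof}

\subsection{Counting faces}

\begin{proposition}\label{p:count}
The graph $G=G(B,q)$ has $3|B|q^6$ vertices and $3|B|^3q^6(q^2+q+1)$ edges, and every edge lies in exactly $q+1$ triangles. Consequently, over every field,
\[
\beta_2(G)\ \ge\ |B|^3q^6(q^2+q+1)(q-2).
\]
\end{proposition}

\begin{proof}
The number of vertices is clear. An edge is specified by an index $i$, a type $\alpha$, the group element of its endpoint in $V_i$, and a step of norm $\lambda(\alpha)$. This gives the number of edges.

Let $zx$ be an edge with $z\in V_{i-1}$, $x\in V_i$, step $w$ and type $\alpha$. If $s_us_vs_w=1$, then $\Nm(u)=\Nm(v)=\lambda(\alpha)$ by Lemma~\ref{l:triangles}(a). So
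\[
y=(i+1,\ \alpha_{i+1},\ g(x)s_u)
\]
is adjacent to $x$. It is also adjacent to $z$, because $g(y)s_v=g(x)s_w^{-1}=g(z)$. Different pairs $(u,v)$ give different vertices $y$.

Conversely, the steps $u,v,w$ of a triangle $xyz$ satisfy $s_us_vs_w=1$. They have equal norms, so by Observation~\ref{o:type} all three edges have type $\alpha$, and $y$ has the form above. By Lemma~\ref{l:triangles}(b), the edge $zx$ lies in exactly $q+1$ triangles.

Let $f_1$ and $f_2$ be the numbers of edges and triangles, so that $f_2=(q+1)f_1/3$. Since $G$ is tripartite, $\cl(G)$ has no $3$-faces, and $\beta_2(G)$ is the dimension of the kernel of the boundary map on $2$-chains. Hence
\[
\beta_2(G)\ge f_2-f_1=(q-2)f_1/3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $M$ be the largest integer with $3M(8M^2)^6\le n$, so that $M=\Theta(n^{1/13})$. Let $q$ be the power of $2$ with $4M^2\le q<8M^2$, and let $B\subseteq\{1,\dots,M\}$ be given by Theorem~\ref{t:behrend}.

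By Propositions~\ref{p:nosquare} and~\ref{p:count}, the tripartite graph $G=G(B,q)$ has at most $n$ vertices and no induced $4$-cycle. Since $q\ge4$, we have $(q^2+q+1)(q-2)\ge q^3/2$, and so
\[
\beta_2(G)\ \ge\ \tfrac12|B|^3q^9\ \ge\ M^{21}e^{-3c\sqrt{\log M}}\ \ge\ n^{21/13}e^{-C\sqrt{\log n}}
\]
for a suitable constant $C$ and all large $n$.
\end{proof}

\section{Upper bounds in low dimensions}\label{s:upper}

We prove Proposition~\ref{p:upper}. Both parts use the fact that, when there is no induced $4$-cycle, the common neighbors of two non-adjacent vertices form a clique.

\begin{proof}[Proof of Proposition~\ref{p:upper}]
(i) Let $k(v)$ be the number of components of $G[N(v)]$. Suppose that $a$ and $b$ lie in different components. Then $v$ is their only common neighbor, since any other one would be adjacent to $v$ and would connect $a$ to $b$ inside $N(v)$. Therefore
\[
\sum_v\binom{k(v)}2\le\binom n2 .
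\]
It follows that some vertex $v$ has $k(v)(k(v)-1)\le n-1$, and hence $\beta_0(G[N(v)])\le\sqrt n$. By Lemma~\ref{l:basic}(b) and induction on $n$,
\[
\beta_1(G)\le (n-1)^{3/2}+\sqrt n\le n^{3/2}.
\]

(ii) Now $G$ is $K_4$-free. So two non-adjacent vertices have at most two common neighbors, that is, $G$ is $3$-closed. By \cite[Theorem~1.4]{FRSWW}, a $c$-closed graph on $n$ vertices has at most $4^{(c+4)(c-1)/2}n^{2-2^{1-c}}$ maximal cliques. Every triangle of $G$ is a maximal clique, so $\beta_2(G)=O(n^{7/4})$. Together with (i) and $\beta_0(G)\le n$, this proves the claim.
\end{proof}

\section{Larger forbidden graphs and maximal cliques}\label{s:cor}

\begin{proof}[Proof of Corollary~\ref{c:oct}]
Let $G$ be the graph from Theorem~\ref{t:main} on at most $\lfloor n/(k-1)\rfloor$ vertices, and let $J$ be the join of $k-1$ copies of $G$.

Suppose that $J$ contains an induced copy of $H$. Each of its $k$ parts of size $2$ is a non-adjacent pair, so it lies inside one copy of $G$. Two of these parts lie in the same copy and form an induced $4$-cycle there, a contradiction. Thus, by Lemma~\ref{l:basic}(a),
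\[
b_H(n)\ge\beta(J)=\beta(G)^{k-1}\ge n^{21(k-1)/13-o(1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:cliques}]
(i) The graph of Theorem~\ref{t:main} is $K_4$-free and has at least $\beta_2(G)$ triangles. We add isolated vertices to reach exactly $n$ vertices.

(ii) Here no heights are needed. Take the parts $W_i=\{i\}\times\Gamma$, and join $(i,g)$ to $(i+1,gs_u)$ for all $u\in\F^\times$. This graph has $3q^6$ vertices. By Lemma~\ref{l:triangles}(b) it has $q^6(q^3-1)(q+1)$ triangles, and all of them are maximal cliques.

By Lemma~\ref{l:sidon} there is no $4$-cycle between two parts. Hence two vertices of the same part have at most two common neighbors, one in each of the other parts.

The common neighbors of $(i-1,g)$ and $(i+1,g')$ correspond to the factorizations $g^{-1}g'=s_us_v$. Suppose there are three of them, given by $(u_j,v_j)$ for $j=1,2,3$. Lemma~\ref{l:swap}(a) gives $\Nm(v_2)=\Nm(u_1)=\Nm(v_3)$. Lemma~\ref{l:swap}(b) then shows that the two vertices are adjacent.

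So the graph is $3$-closed. It remains to take $q$ to be the largest power of $2$ with $3q^6\le n$, and to add isolated vertices.
\end{proof}

\section{Concluding remarks}\label{s:conclude}

\emph{The exponent $21/13$.} A better choice of heights cannot improve the construction. Suppose that we use $S$ heights in each part and any collection of $T$ triples of heights, each labelled by a norm.

Two different norms cannot label the same triple, since Remark~\ref{r:swap} and Lemma~\ref{l:triangles}(a) would then give an induced $4$-cycle. Two triples with the same norm cannot agree in a coordinate, since two vertices of one part that differ only in height would then have $q^2+q+1$ common neighbors in another part. Hence
\[
T\le\min(S^3,\,qS)\le S^{21/13}q^{9/13}.
\]
The graph has $n=3Sq^6$ vertices and $O(q^9T)=O(n^{21/13})$ triangles. Further progress therefore needs a different group, or a different way of destroying the cycles of Remark~\ref{r:swap}.

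\medskip
\emph{Dimension two.} Theorem~\ref{t:main} and Proposition~\ref{p:upper} leave the exponent between $21/13$ and $7/4$. Reaching $7/4$ with tripartite graphs would also settle the exponent in the problem of Fischer and Matou\v{s}ek, where the upper bound is $O(n^{7/4})$ as well~\cite{CMT}.

\begin{question}
Are there two-dimensional flag complexes with $n$ vertices, no induced $4$-cycle and second Betti number $n^{7/4-o(1)}$?
\end{question}

\emph{Higher dimensions.} Passing from dimension one to dimension two raises the exponent. We do not know whether this continues.

\begin{question}
Does the extremal exponent for $d$-dimensional flag complexes with no induced $4$-cycle increase strictly with $d$? Is $b_{C_4}(n)\ge n^{2-o(1)}$?
\end{question}

\end{document}
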